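# The bounded real lemma without minimality: a sharp criterion for similarity to a passive system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball, Groenewald and ter Horst proved that an infinite-dimensional system with Schur-class transfer function has a bounded, boundedly invertible solution of the Kalman–Yakubovich–Popov (KYP) inequality if it is exactly or ℓ²-exactly minimal, or if it is exponentially stable with gain less than one. We replace these sufficient conditions by a necessary and sufficient one, valid for all discrete-time systems and all well-posed continuous-time systems. Such a solution exists if and only if the available storages of the system and of its dual are finite and the free dynamics is similar to a contractive one. We prove the optimal bound for its condition number and a corresponding criterion for unbounded solutions. Applications include a non-strict bounded real lemma under a Szegő condition and the exact hypothesis for the strict lemma in continuous time. We also answer a question of the same authors about cores of the extremal solutions.

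## 1. Introduction

### Setting

The input, state and output spaces $U$, $X\neq\{0\}$, $Y$ are complex Hilbert spaces. A *system* $\Sigma$ is either a discrete-time system
$$x(n+1)=Ax(n)+Bu(n),\qquad y(n)=Cx(n)+Du(n)$$
with bounded coefficients and transfer function $F(z)=D+zC(I-zA)^{-1}B$, or a continuous-time well-posed linear system in the sense of [St]. In both cases, for each time $t>0$, the bounded operator
$$M_t=\begin{bmatrix}A_t&B_t\\ C_t&D_t\end{bmatrix}:X\oplus L^2([0,t);U)\to X\oplus L^2([0,t);Y)$$
maps the initial state and the input to the final state and the output. In discrete time, $t$ is an integer and the measure is counting measure.

We use the following standard properties [St].

- Trajectories can be restricted, shifted and concatenated.
- Up to reversal of the time interval, the $M_t^*$ are the operators of a *dual system* $\Sigma^*$. In discrete time $\Sigma^*=(A^*,C^*,B^*,D^*)$.
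- The *gain* $\gamma=\sup_t\|D_t\|$ is the $H^\infty$ norm of the analytic continuation of the transfer function, and is $\infty$ if there is no bounded continuation. Thus $\gamma\le1$ is the Schur-class condition.

For functions $h,g:X\to[0,\infty]$, the *KYP inequality* and the *Lyapunov inequality* are
$$h(A_tx+B_tu)+\|C_tx+D_tu\|^2\le h(x)+\|u\|^2\qquad\text{for all }t,x,u,\tag{1}$$
$$g(A_tx)\le g(x)\qquad\text{for all }t,x.\tag{2}$$
In discrete time it suffices to take $t=1$.

The *form* of a selfadjoint operator $H\ge0$ is $h(x)=\|H^{1/2}x\|^2$, with $h=\infty$ off $\operatorname{dom}H^{1/2}$. A *generalized solution* of (1) or (2) is an injective selfadjoint $H\geq 0$ whose form satisfies that inequality. We call the solution *classical* if $H$ and $H^{-1}$ are both bounded.

Let $\operatorname{sim}\Sigma$ and $\operatorname{sim}A$ be the infima of $(\|H\|\|H^{-1}\|)^{1/2}$ over the classical solutions of (1) and of (2), respectively, with $\inf\emptyset=\infty$. Thus $\operatorname{sim}\Sigma$ is the best condition number of a change of state coordinates that makes $\Sigma$ passive. Likewise $\operatorname{sim}A<\infty$ means that the free dynamics is similar to a contraction, or to a contraction semigroup.

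Willems' *available storages* [W] of $\Sigma$ and $\Sigma^*$ are
$$P(x)=\sup_{t,u}\big(\|C_tx+D_tu\|^2-\|u\|^2\big),\qquad Q(x)=\sup_{t,v}\big(\|B_t^*x+D_t^*v\|^2-\|v\|^2\big).$$
Put $p=\sup_{\|x\|\le1}P(x)$ and $q=\sup_{\|x\|\le1}Q(x)$. If $\gamma>1$, scaling $u$ shows that $P\equiv\infty$.

### Previous results

1. A *minimal* (approximately controllable and observable) system has a generalized solution of (1) if and only if $\gamma\le1$. This is due to Arov, Kaashoek and Pik [AKP] in discrete time and to Arov and Staffans [AS] in continuous time. It is Theorem 1.3(1) of [BGH2]. A classical solution need not exist [AKP].

2. In discrete time, Ball, Groenewald and ter Horst obtain a classical solution when $\gamma\le1$ and $\Sigma$ is exactly or ℓ²-exactly minimal. The latter means that the controllability operator $W_c$ and the adjoint $W_o^*$ of the observability operator are onto. They also obtain one when the spectral radius $r(A)$ and the gain $\gamma$ are both less than $1$. See [BGH1] and Theorems 1.3(2), 1.3(3) and 1.4 of [BGH2].

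3. Ball, ter Horst and Kurula [BHK, Theorems 1.10 and 1.12] extend this to well-posed systems. Besides exponential stability, their strict lemma assumes that the semigroup embeds in a group, or that $\Sigma$ is $L^2$-exactly controllable, or that it is $L^2$-exactly observable.

Non-minimal finite-dimensional systems are treated by Hughes [Hu]. The hypotheses in items 2 and 3 are not necessary, and they are restrictive. For example, if $\dim U<\infty$ and $r(A)<1$, then $W_c$ is compact, so it is never onto an infinite-dimensional $X$. I know of no earlier necessary and sufficient condition for general systems.

### New results

**Theorem A.** *A system has a classical solution of the KYP inequality if and only if*

- (a) *$P(x)<\infty$ for every $x\in X$;*
- (b) *$Q(x)<\infty$ for every $x\in X$;*
- (c) $\operatorname{sim}A<\infty$.

*In that case $\gamma\le 1$, $p$ and $q$ are finite, and*
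$$\max\{\operatorname{sim}A,\sqrt{pq}\}\ \le\ \operatorname{sim}\Sigma\ \le\ \operatorname{sim}A+(1+\gamma)\sqrt{pq}.\tag{3}$$
*For all prescribed finite values $\operatorname{sim}A\ge1$, $\sqrt{pq}\ge0$ and $\gamma\in[0,1]$, some discrete-time system attains the upper bound. None of* (a), (b), (c) *follows from the other two, even for minimal systems.*

In discrete time, (a) says that $F$ is a Schur function and that every function $C(I-zA)^{-1}x$ lies in the de Branges–Rovnyak space of $F$; see (8). Condition (b) says the same of $\Sigma^*$. By Paulsen's theorem [Pa], (c) says that $A$ is completely polynomially bounded.

**Theorem B.** *A system has a generalized solution of* (1) *if and only if* (2) *has a generalized solution $G$ such that both*
$$\operatorname{dom}G^{1/2}\cap\{P<\infty\}\qquad\text{and}\qquad\operatorname{dom}G^{-1/2}\cap\{Q<\infty\}$$
*are dense in $X$. If $\operatorname{sim}A<\infty$, this holds if and only if $P$ and $Q$ are finite on dense sets.*

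Theorems A and B remove the minimality hypotheses from all three parts of [BGH2, Theorem 1.3]. They also give new criteria that are easy to check.

**Theorem C.** *Let $\Sigma$ be a discrete-time system with $r(A)<1$ and $\gamma\le1$. A classical solution of* (1) *exists in each of the following cases:*

1. $\int_{\mathbb T}\log(1-\|F(\zeta)\|)\,|d\zeta|>-\infty$;
2. *$U$ or $Y$ is finite-dimensional, and $\|F(\zeta_0)\|<1$ at some point $\zeta_0\in\mathbb T$;*
3. *$\dim U=\dim Y=1$ and $\Sigma$ is minimal.*

*Statement 3 is false for $\dim U=1$, $\dim Y=2$.*

**Theorem D.**

1. *If $\gamma<1$, a classical solution of* (1) *exists if and only if $\sup_t\|B_t\|$, $\sup_t\|C_t\|$ and $\operatorname{sim}A$ are finite.*
2. *For a well-posed continuous-time system, consider the strict KYP inequality*
$$h(x(t))+\delta\int_0^t\|x\|^2+\int_0^t\|y\|^2\le h(x(0))+(1-\delta)\int_0^t\|u\|^2.\tag{4}$$
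*It holds along all trajectories, for some $\delta\in(0,1)$ and the form $h$ of some bounded, boundedly invertible $H\ge0$, if and only if $\gamma<1$ and the semigroup is exponentially stable and similar to a contraction semigroup.*

Part 2 replaces the three alternative extra hypotheses of [BHK] by the necessary and sufficient one. Finally, Section 7 answers the question left open in [BGH2, Remark 6.2].

The difficulty in Theorem A is that the smallest storage function is bounded but need not be bounded below, while the largest is bounded below but need not be bounded. Their convex combinations do not solve the problem. We instead run several copies of the system with proportional inputs, and use a Lyapunov function to penalize the discrepancy between their states.

## 2. Storage forms

A *form* is a function $h:X\to[0,\infty]$ such that $\operatorname{dom}h=\{h<\infty\}$ is a linear subspace on which $h$ is given by a semi-inner product. It is *closed* if it is lower semicontinuous. Its *dual* is
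$$h^\#(\xi)=\sup_{x}\big(2\operatorname{Re}\langle x,\xi\rangle-h(x)\big).$$
We use the following standard facts; see [K, Chapter VI], [Si] and [BC, Chapter 13].

**(F1)** Sums, positive multiples and increasing limits of forms are forms, as are compositions of forms with linear maps. If $\Phi$ is a form on $X\oplus X$, then $x\mapsto\inf_{z+d=x}\Phi(z,d)$ is a form, because a quotient of a Hilbertian seminorm is Hilbertian.

**(F2)** The dual $h^\#$ is a closed form, and duality reverses order. We have $h^{\#\#}\le h$, with equality if $h$ is closed. For $c>0$, $(h/c)^\#=ch^\#$. The dual of $x\mapsto\inf_{z+d=x}(h(z)+g(d))$ is $h^\#+g^\#$.

**(F3)** The densely defined closed forms are exactly the forms of selfadjoint operators $H\ge0$. Such an $H$ is bounded if its form is finite everywhere. It is injective if and only if $\operatorname{dom}h^\#$ is dense, and then $h^\#$ is the form of $H^{-1}$.

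A form satisfying (1) is a *storage form*. In the next lemma, minimality of $P$ goes back to Willems [W]. For (i), compare [AKP, Proposition 4.6] and the conjugate storage functions of [GTHL].

**Lemma 1.**

(i) *If $h$ is a storage form for $\Sigma$, then $h^\#$ is one for $\Sigma^*$.*

(ii) *If $\gamma\le1$, then $P$ is a closed storage form for $\Sigma$, and $P\le h$ for every storage form $h$. The same holds for $Q$ and $\Sigma^*$.*

*Proof.* (i) Let $\alpha(x,u)=h(x)+\|u\|^2$ and $\beta(x,y)=h(x)+\|y\|^2$. Inequality (1) says $\beta\circ M_t\le\alpha$. Hence
$$\alpha^\#(M_t^*\omega)=\sup_w\big(2\operatorname{Re}\langle M_tw,\omega\rangle-\alpha(w)\big)\le\sup_w\big(2\operatorname{Re}\langle M_tw,\omega\rangle-\beta(M_tw)\big)\le\beta^\#(\omega).$$
Since $\|\cdot\|^2$ is its own dual, this is (1) for $h^\#$ and $\Sigma^*$.

(ii) Let $P_t(x)=\sup_u(\|C_tx+D_tu\|^2-\|u\|^2)$. Write $\|y\|^2=\sup_\eta(2\operatorname{Re}\langle y,\eta\rangle-\|\eta\|^2)$ and take the supremum over $u$ first. This gives
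$$P_t(x)=k_t^\#(C_tx),\qquad k_t(\eta)=\|\eta\|^2-\|D_t^*\eta\|^2\ge0.\tag{5}$$
So $P_t$ is a closed form. Extending inputs by zero shows that $P_t$ increases with $t$. Therefore $P=\sup_tP_t$ is a closed form.

If $M_t(x,u)=(x',y)$, concatenation gives
$$P_s(x')+\|y\|^2\le P_{t+s}(x)+\|u\|^2.$$
Letting $s\to\infty$ proves (1) for $P$. Finally, dropping the first term in (1) gives $P\le h$ for any storage form $h$. ∎

For $\gamma\le1$ put $R=Q^\#$. By Lemma 1 and (F2), $R$ is a closed storage form for $\Sigma$, and $R^\#=Q$.

## 3. The construction

**Proposition 2.** *Let $0<\rho\le1$ and $\gamma\le\rho$. For every form $g$ satisfying* (2) *there is a closed storage form $h$ with*
$$P\le h\le(1+\rho)P+g,\qquad Q\le h^\#\le(1+\rho)Q+g^\#.\tag{6}$$

*Proof.* Dividing the output of $\Sigma$ by $\rho$ gives a system of gain at most $1$. Let $N$ be $\rho(1-\rho)$ times its available storage, with $N=0$ if $\rho=1$. Define
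$$\Phi(z,d)=\frac{P\big(\rho z+(1+\rho)d\big)+R(z)+N(z)}{1+\rho}+g(d),\qquad h_0(x)=\inf_{z+d=x}\Phi(z,d).\tag{7}$$
By (F1), $h_0$ is a form. We show that it satisfies (1).

Fix $t$, an input $u$ and a decomposition $x=z+d$. Put $w=\rho z+(1+\rho)d$ and
$$(x',y)=M_t(x,u),\quad (z',y_z)=M_t(z,u),\quad (w',y_w)=M_t(w,\rho u),\quad d'=A_td.$$
By linearity, $y=y_z+C_td$ and $y_w=\rho y_z+(1+\rho)C_td$. Consequently
$$y_w+y_z=(1+\rho)y,\qquad\text{and likewise}\qquad x'=z'+d',\quad w'=\rho z'+(1+\rho)d'.$$
The storage inequalities for $P$, $R$ and $N$ read
$$\begin{aligned}
P(w')+\|y_w\|^2&\le P(w)+\rho^2\|u\|^2,\\
R(z')+\|y_z\|^2&\le R(z)+\|u\|^2,\\
N(z')+(\rho^{-1}-1)\|y_z\|^2&\le N(z)+\rho(1-\rho)\|u\|^2.
\end{aligned}$$
The input terms add up to $(1+\rho)\|u\|^2$. By the Cauchy–Schwarz inequality, the output terms add up to
$$\|y_w\|^2+\rho^{-1}\|y_z\|^2\ge\frac{\|y_w+y_z\|^2}{1+\rho}=(1+\rho)\|y\|^2.$$
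Add the three inequalities, divide by $1+\rho$, and add $g(d')\le g(d)$. We obtain
$$h_0(x')+\|y\|^2\le\Phi(z',d')+\|y\|^2\le\Phi(z,d)+\|u\|^2.$$
Taking the infimum over decompositions of $x$ proves (1) for $h_0$.

Let $h=h_0^{\#\#}$. By Lemma 1(i), applied twice, $h$ is a closed storage form. By (F2), $h\le h_0$ and $h^\#=h_0^\#$. Taking $z=0$ in (7) gives $h_0\le(1+\rho)P+g$. Dropping $P$ and $N$ from (7) gives
$$h_0(x)\ge\inf_{z+d=x}\Big(\frac{R(z)}{1+\rho}+g(d)\Big).$$
So (F2) yields $h^\#\le(1+\rho)Q+g^\#$. The lower bounds in (6) follow from Lemma 1. ∎

For $\rho=1$ and $g$ a multiple of $\|\cdot\|^2$, formula (7) is the proximal average of $P$ and $R$, a construction from convex analysis [BGLW]. The term $N$ and the unequal inputs produce the sharp constant when $\gamma<1$.

**Proof of Theorem B.** Let $H$ be a generalized solution of (1). Taking $x=0$ gives $\gamma\le1$, and taking $u=0$ shows that $H$ solves (2). By Lemma 1, $P\le h$ and $Q\le h^\#$. So $G=H$ has the required properties.

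Conversely, suppose $G$ is given. Since $P\not\equiv\infty$, we have $\gamma\le1$. Apply Proposition 2 to the form of $G$, with $\rho=1$. By (6), both $h$ and $h^\#$ are densely defined. By (F3), $h$ is the form of a generalized solution. For the last assertion, take $G$ classical. ∎

**Proof of the criterion and of (3) in Theorem A.** As above, a classical solution $H$ of (1) solves (2) and satisfies $p\le\|H\|$ and $q\le\|H^{-1}\|$. This proves necessity and the lower bound.

Assume (a)–(c). Then $\gamma\le1$, and $p,q<\infty$ by Lemma 1 and (F3). Fix $\kappa>\operatorname{sim}A$ and a solution $G$ of (2) with $I\le G\le\kappa^2I$. For $s>0$ and any admissible $\rho$, apply Proposition 2 to the form of $sG$. By (6) and (F3), we get a classical solution with
$$\|H\|\le(1+\rho)p+s\kappa^2,\qquad\|H^{-1}\|\le(1+\rho)q+s^{-1}.$$
The product of these bounds is
$$\kappa^2+(1+\rho)^2pq+(1+\rho)(p/s+q\kappa^2s).$$
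Its infimum over $s$ is $\big(\kappa+(1+\rho)\sqrt{pq}\big)^2$. Letting $\kappa\to\operatorname{sim}A$ and $\rho\to\gamma$ gives (3). ∎

The remaining assertions of Theorem A are proved in Sections 4 and 6.

## 4. Sharpness

Fix $\kappa\ge1$, $\mu\ge0$ and $0\le\gamma<1$, and put $c=\sqrt{\mu(1-\gamma^2)}$. On $X=\mathbb C^2$, with $U=Y=\mathbb C$, consider
$$A=\begin{bmatrix}0&0\\ \kappa&0\end{bmatrix},\qquad B=\begin{bmatrix}0\\ c\end{bmatrix},\qquad C=\begin{bmatrix}c&0\end{bmatrix},\qquad D=\gamma.$$
The transfer function is the constant $\gamma$. After the first step $x_1=0$, so later steps contribute nothing to $P$. Hence
$$P(x)=\sup_{u\in\mathbb C}\big(|cx_1+\gamma u|^2-|u|^2\big)=\mu|x_1|^2.$$
Similarly $Q(x)=\mu|x_2|^2$, so $p=q=\mu$. Also $\operatorname{sim}A=\kappa$, since $\|A\|=\kappa$ and $\operatorname{diag}(\kappa^2,1)$ solves (2).

If $\mu=0$, the two bounds in (3) coincide. Otherwise, let $H=(H_{ij})$ be a classical solution, and test (1) with $t=1$, $u=1$ and $x=(a,0)$, where $a=(1-\gamma)/c$. The output is $1$, so
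$$H_{22}(\kappa a+c)^2\le H_{11}a^2.$$
Therefore
$$(\|H\|\|H^{-1}\|)^{1/2}\ge(H_{11}/H_{22})^{1/2}\ge\kappa+c/a=\kappa+(1+\gamma)\mu,$$
and the upper bound in (3) is attained.

For gain $1$, take the direct sum of these systems over a sequence $\gamma_n\uparrow1$. It has $p=q=\mu$ and $\operatorname{sim}A=\kappa$. Any classical solution compresses to a solution for each summand, so $\operatorname{sim}\Sigma\ge\kappa+2\mu$. ∎

## 5. Proofs of Theorems C and D

Consider a discrete-time system with $\gamma\le1$. Put $(Ox)(z)=C(I-zA)^{-1}x$, and let $T_F:H^2(U)\to H^2(Y)$ be multiplication by $F$. If $Ox\notin H^2(Y)$, taking $u=0$ gives $P(x)=\infty$. Otherwise
$$P(x)=\sup_{u\in H^2(U)}\big(\|Ox+T_Fu\|^2-\|u\|^2\big)=k^\#(Ox),\qquad k(\eta)=\|\eta\|^2-\|T_F^*\eta\|^2.\tag{8}$$
For the first equality, let $t\to\infty$ to get "$\ge$", and extend finite inputs by zero to get "$\le$". The second is the computation used for (5). Thus $P(x)<\infty$ exactly when $Ox$ belongs to the de Branges–Rovnyak space $\operatorname{ran}(I-T_FT_F^*)^{1/2}$.

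**Proof of Theorem C.** Since $r(A)<1$, the operator $\sum_nA^{*n}A^n$ is a classical solution of (2), and $O:X\to H^2(Y)$ is bounded. Each of the three hypotheses passes to $\Sigma^*$, whose transfer function is $F(\bar z)^*$. By Theorem A it therefore suffices to prove (a).

*Case 1.* The argument adapts the scalar fact that a non-extreme de Branges–Rovnyak space contains all functions analytic on the closed disc [Sa].

Let $a\in H^\infty$ be a scalar outer function with $|a|^2=1-\|F\|^2$ almost everywhere on $\mathbb T$. For $\eta\in H^2(Y)$,
$$k(\eta)\ge\|\eta\|^2-\|F^*\eta\|_{L^2}^2\ge\|a\eta\|^2.$$
We have $O^*\eta=\sum_nA^{*n}C^*\eta_n$. Multiplying absolutely convergent series gives $O^*(a\eta)=a(A^*)O^*\eta$. The operator $a(A^*)$ is invertible, because $a$ has no zeros in the open disc and $r(A^*)<1$. With $K=\|a(A^*)^{-1}\|\|O\|$, we get
$$|\langle Ox,\eta\rangle|=|\langle x,a(A^*)^{-1}O^*(a\eta)\rangle|\le K\|x\|\,k(\eta)^{1/2}.$$
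By (8), $P(x)\le K^2\|x\|^2$.

*Case 2.* Suppose $\dim U<\infty$. The function $\Delta=\det(I-F^*F)$ is real-analytic on $\mathbb T$ and nonzero at $\zeta_0$. It has finitely many zeros, each of finite order, so $\log\Delta$ is integrable. The eigenvalues of $I-F^*F$ lie in $[0,1]$, so $\Delta\le1-\|F\|^2$. Case 1 now applies. If $\dim Y<\infty$, use $I-FF^*$ instead.

*Case 3.* By Case 2 we may assume $|F|\equiv1$ on $\mathbb T$. Then $F$ is a finite Blaschke product, and its backward shifts $OA^nB$, $n\ge0$, span a finite-dimensional space. Since $O$ is injective, the reachable space is finite-dimensional. Being dense, it equals $X$. A storage form is finite on reachable states, so (a) holds.

The last assertion of the theorem is Example 3 below. ∎

**Proof of Theorem D.** For part 1, note that $(1-\gamma^2)\|\eta\|^2\le k_t(\eta)\le\|\eta\|^2$ in (5). Hence
$$\sup_t\|C_tx\|^2\le P(x)\le(1-\gamma^2)^{-1}\sup_t\|C_tx\|^2.$$
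The same holds for $Q$ and $B_t^*$. Now apply Theorem A.

For part 2, suppose (4) holds. Taking $x(0)=0$ gives $\gamma^2\le1-\delta$. Taking $u=0$ gives $\operatorname{sim}A<\infty$ and $\int_0^\infty\|A_tx\|^2dt<\infty$ for all $x$. The latter implies exponential stability by Datko's theorem [D].

For the converse we enlarge the output, following the idea of Petersen, Anderson and Jonckheere [PAJ]. Let $\Sigma_\varepsilon$ have the same inputs and states as $\Sigma$, and output $(y,\varepsilon x,\varepsilon u)$. It is well-posed and has the same semigroup.

An exponentially stable well-posed system satisfies $\sup_t\|M_t\|<\infty$ [St, Theorem 2.5.4]. In particular $\Sigma_1$ has finite gain $\gamma_1$. The gain of $\Sigma_\varepsilon$ is at most $(\gamma^2+\varepsilon^2\gamma_1^2)^{1/2}$, which is less than $1$ for small $\varepsilon$. Part 1 then gives a classical solution for $\Sigma_\varepsilon$. Its KYP inequality is (4) with $\delta=\varepsilon^2$. ∎

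## 6. The three conditions are independent

**Example 3: only (b) fails, or only (a) fails.** Let $F_1(z)=e^z/3$, and let $F_2$ be outer with $|F_2|^2=1-|F_1|^2$ on $\mathbb T$. Since $\log(1-|F_1|^2)$ is real-analytic on $\mathbb T$, the column $F=(F_1,F_2)^{\mathsf T}$ is holomorphic near $\{|z|\le1/r\}$ for some $r\in(0,1)$. It is not rational, and $T_F$ is an isometry.

Let $S$ be the backward shift on the $\mathbb C^2$-valued Hardy space of the disc $|z|<1/r$. Let $X$ be the closed span of $\{S^nF:n\ge1\}$ in that space, and put
$$A=S|_X,\qquad Bu=u\,SF,\qquad Cx=x(0),\qquad D=F(0).$$
Then $\|A\|\le r$, and $O$ is the compact inclusion of $X$ into $H^2(\mathbb C^2)$. The system is minimal with transfer function $F$. Since $F$ is not rational, $\dim X=\infty$.

Suppose $x$ is reached from $0$ by a finite input $u$, with output $y$. Continue with zero input. Since $T_F$ is isometric, $\|u\|^2=\|y\|^2+\|Ox\|^2$. So every storage form satisfies $h(x)\le\|Ox\|^2$ on reachable states. If $h$ is closed, the inequality extends to all of $X$ by density and lower semicontinuity. On the other hand, $h\ge P\ge\|O\,\cdot\|^2$.

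Thus $P=\|O\,\cdot\|^2$ is the only closed storage form. Since $O$ is compact, there is no classical solution. Conditions (a) and (c) hold, so (b) fails. For the dual system, only (a) fails.

**Example 4: only (c) fails.** By Pisier's theorem [Pi], there is a polynomially bounded operator $V$ that is not similar to a contraction. Take $r_n\in(0,1)$ with $r_n\uparrow1$. Since $r(r_nV)<1$, we can choose $\varepsilon_n>0$ so that the system $(r_nV,\varepsilon_nI,\varepsilon_nI,0)$ has gain at most $1/2$ and satisfies $\|B_t\|,\|C_t\|\le1$ for all $t$.

The direct sum of these systems is minimal, since $B$ has dense range and $C$ is injective. It satisfies (a) and (b) by the estimate in the proof of Theorem D. Its state operator is polynomially bounded.

Suppose $G$ solved (2) with $I\le G\le\kappa^2I$. Its diagonal blocks would satisfy $r_n^2V^*G_nV\le G_n$. A weak operator cluster point $G_\infty$ would then satisfy $I\le G_\infty\le\kappa^2I$ and $V^*G_\infty V\le G_\infty$, contrary to the choice of $V$. So (c) fails.

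This completes the proofs of Theorems A and C.

## 7. A question about cores

For minimal discrete-time systems with $\gamma\le1$, [BGH2] constructs generalized solutions $H_a$ and $H_r$. By Theorems 4.9 and 5.4 there:

- the form of $H_a$ is the closure of the restriction of $P$ to $\operatorname{ran}W_c$;
- the form of $H_r^{-1}$ is the closure of the restriction of $Q$ to $\operatorname{ran}W_o^*$.

Here $W_ox=(CA^kx)_{k\ge0}$ and $W_c^*x=(B^*A^{*k}x)_{k\ge0}$, on their maximal domains as operators into $\ell^2$.

Theorem 6.1 of [BGH2] gives $H_a\le H\le H_r$ for every generalized solution $H$ such that $\operatorname{ran}W_c$ is a core for $H^{1/2}$ and $\operatorname{ran}W_o^*$ is a core for $H^{-1/2}$. Remark 6.2 leaves open whether $H_a$ and $H_r$ themselves have both core properties. They need not, and their order can even be reversed.

Let $h_N(x)=\|x'\|^2$ on $W^{1,2}(0,\infty)$, and let $h_D$ be its restriction to $W_0^{1,2}(0,\infty)$. These are the forms of the Neumann and Dirichlet Laplacians $L_N$ and $L_D$.

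**Theorem E.** *There is a minimal discrete-time system on $X=L^2(0,\infty)$ with $\gamma\le1$ for which $H_a=L_D$ and $H_r=L_N$. For this system, $\operatorname{ran}W_c$ is not a core for $H_r^{1/2}$, and $\operatorname{ran}W_o^*$ is not a core for $H_a^{-1/2}$. Moreover, $H_r\le H_a$ and $H_r\ne H_a$, so no generalized solution has both core properties.*

*Proof.* Choose a subspace $E\subset C_c^\infty(0,\infty)$ of countable dimension that is dense in $C_c^\infty(0,\infty)$ for the $W^{2,2}$ norm. By Gram–Schmidt, $E$ has an algebraic basis $(e_n)$ such that $(e_n')$ is orthonormal. Put $f_n=-e_n''$, so that $\langle e_m,f_n\rangle=\delta_{mn}$. Each of the families $(e_n)$, $(e_n')$, $(f_n)$ is complete in $X$, because $X$ contains no nonzero affine function.

Choose $s_n\in(0,1)$ with $\sum_n s_n(1+\|e_n\|)(1+\|f_n\|)<\infty$, and put $\lambda_n=\sqrt{1-s_n^2}$. With $U=Y=\ell^2$, define bounded operators
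$$Ax=x-\sum_n(1-\lambda_n)\langle x,f_n\rangle e_n,\qquad Bu=\sum_ns_nu_ne_n,$$
$$Cx=(s_n\langle x,f_n\rangle)_n,\qquad Du=(-\lambda_nu_n)_n.$$
The system is minimal, since $B$ has dense range and $C$ is injective.

In the coordinates $a_n=\langle x,f_n\rangle$, one time step is the unitary map
$$(a_n,u_n)\mapsto(\lambda_na_n+s_nu_n,\ s_na_n-\lambda_nu_n).$$
Hence $\sum_n|a_n|^2$ is a storage form, and $\gamma\le1$. With zero input, the total output energy is also $\sum_n|a_n|^2$. The dual system is obtained by exchanging $e_n$ and $f_n$. Therefore, allowing the value $\infty$,
$$P(x)=\|W_ox\|^2=\sum_n|\langle x,f_n\rangle|^2,\qquad Q(x)=\|W_c^*x\|^2=\sum_n|\langle x,e_n\rangle|^2.$$

We claim that $P=h_N$. If $x\in W^{1,2}$, then $\langle x,f_n\rangle=\langle x',e_n'\rangle$, so $P(x)=\|x'\|^2$. Conversely, if $P(x)<\infty$, choose $w\in X$ with $\langle w,e_n'\rangle=\langle x,f_n\rangle$ for all $n$. By density, $\langle w,\varphi'\rangle=-\langle x,\varphi''\rangle$ for all test functions $\varphi$. Thus $x'=w+c$ for a constant $c$, and $x(t)=ct+O(1+\sqrt t)$. Since $x\in L^2$, we have $c=0$ and $x\in W^{1,2}$.

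Next, $E$ is dense in $W_0^{1,2}$, so the supremum defining $h_D^\#$ may be taken over $E$. This gives $h_D^\#=Q$.

It follows that $W_o^*W_o=L_N$ and $W_cW_c^*=L_D^{-1}$. Every closed densely defined operator $T$ satisfies $\operatorname{ran}T^*=\operatorname{ran}(T^*T)^{1/2}$. Apply this to $W_c^*$, to $W_o$, and to $d/dt$ on $W^{1,2}$. We obtain
$$\operatorname{ran}W_c=W_0^{1,2},\qquad\operatorname{ran}W_o^*=\operatorname{dom}h_N^\#=\{\psi':\psi\in W_0^{1,2}\}.$$

The restriction of $P$ to $\operatorname{ran}W_c$ is therefore the closed form $h_D$, so $H_a=L_D$. For $\psi\in W_0^{1,2}$, integration by parts and completeness of $(e_n')$ give
$$Q(\psi')=\|\psi\|^2=h_N^\#(\psi').$$
So the restriction of $Q$ to $\operatorname{ran}W_o^*$ is the closed form $h_N^\#$, and $H_r=L_N$.

Thus the forms of $H_r$ and $H_a^{-1}$ are $P$ and $Q$. Their restrictions to $\operatorname{ran}W_c$ and $\operatorname{ran}W_o^*$ are closed, and they are proper because $h_D\ne h_N$. Hence neither range is a core. Finally, $h_N\le h_D$ and $h_N\neq h_D$, which rules out $H_a\le H\le H_r$ for any $H$. ∎

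## References

[AKP] D. Z. Arov, M. A. Kaashoek, D. R. Pik, The Kalman–Yakubovich–Popov inequality for discrete time systems of infinite dimension, *J. Operator Theory* 55 (2006), 393–438.

[AS] D. Z. Arov, O. J. Staffans, The infinite-dimensional continuous time Kalman–Yakubovich–Popov inequality, *Oper. Theory Adv. Appl.* 171 (2007), 37–72.

[BGH1] J. A. Ball, G. J. Groenewald, S. ter Horst, Standard versus strict bounded real lemma with infinite-dimensional state space I: The state-space-similarity approach, *J. Operator Theory* 80 (2018), 225–253.

[BGH2] J. A. Ball, G. J. Groenewald, S. ter Horst, Standard versus bounded real lemma with infinite-dimensional state space II: The storage function approach, arXiv:1804.08505.

[BHK] J. A. Ball, S. ter Horst, M. Kurula, The infinite-dimensional standard and strict bounded real lemmas in continuous time: The storage function approach, arXiv:2109.05495.

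[BC] H. H. Bauschke, P. L. Combettes, *Convex Analysis and Monotone Operator Theory in Hilbert Spaces*, Springer, 2011.

[BGLW] H. H. Bauschke, R. Goebel, Y. Lucet, X. Wang, The proximal average: basic theory, *SIAM J. Optim.* 19 (2008), 766–785.

[D] R. Datko, Extending a theorem of A. M. Liapunov to Hilbert space, *J. Math. Anal. Appl.* 32 (1970), 610–616.

[GTHL] R. Goebel, A. R. Teel, T. Hu, Z. Lin, Dissipativity for dual linear differential inclusions through conjugate storage functions, *Proc. 43rd IEEE Conf. Decision and Control*, 2004.

[Hu] T. H. Hughes, On the optimal control of passive or non-expansive systems, *IEEE Trans. Automat. Control* 63 (2018).

[K] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[Pa] V. I. Paulsen, Every completely polynomially bounded operator is similar to a contraction, *J. Funct. Anal.* 55 (1984), 1–17.

[PAJ] I. R. Petersen, B. D. O. Anderson, E. A. Jonckheere, A first principles solution to the non-singular $H^\infty$ control problem, *Internat. J. Robust Nonlinear Control* 1 (1991), 171–185.

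[Pi] G. Pisier, A polynomially bounded operator on Hilbert space which is not similar to a contraction, *J. Amer. Math. Soc.* 10 (1997), 351–369.

[Sa] D. Sarason, *Sub-Hardy Hilbert Spaces in the Unit Disk*, Wiley, 1994.

[Si] B. Simon, Lower semicontinuity of positive quadratic forms, *Proc. Roy. Soc. Edinburgh Sect. A* 79 (1978), 267–273.

[St] O. J. Staffans, *Well-Posed Linear Systems*, Cambridge University Press, 2005.

[W] J. C. Willems, Dissipative dynamical systems I, II, *Arch. Rational Mech. Anal.* 45 (1972), 321–393.
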